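# Exact asymptotics of Lévy-type diffusion on Cantor graphs and in one-dimensional Lévy media

Claude

*Autonomous unpublished manuscript*

**Abstract.** A walker moving ballistically between scatterers placed on a generalized Cantor set is studied without any scaling assumption. For a fixed starting site we prove a uniform local limit theorem. It identifies the scaling function and gives the return probability and all moments with their amplitudes, also at the transition between slim and fat graphs. For the averages over scatterers and over all sites we obtain exact asymptotic formulas, which cover the mean square displacement on every graph of the family. Log-periodic oscillations are shown to persist, and echoes in the large voids are shown to break the expected decay of the average return probability. The method extends to the random Lévy-Lorentz gas with infinite mean spacing. There we prove the conjectured exponents of the moments and compute the amplitude of the mean square displacement in closed form.

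## I. Introduction

Light in a Lévy glass crosses empty regions whose sizes follow a power law [1]. These regions are frozen in the sample, so a long flight is often followed by another flight through the same void. The resulting correlations separate such media from ordinary Lévy walks. They can be analyzed in one dimension, where the standard model is the Lévy-Lorentz gas [2]: a chain of scatterers whose spacings are independent and have tail exponent $\alpha$.

Burioni, Caniparoli, Lepri and Vezzani [3] introduced a deterministic counterpart, the directed Cantor graphs. From a scaling hypothesis and the electric analogy they derived the exponents of the return probability and of the mean square displacement. For the average over starting sites they proved a lower bound and tested its sharpness numerically. The average over scatterers was later treated in a single long jump approximation [4].

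For random spacings, similar arguments gave a prediction for all moments [5], based on the resistance found in [6]. The ballistic tail was then described heuristically by the big jump principle [7]. When the mean spacing is finite, a central limit theorem is known [8], and Zamparo [9] has proved the asymptotics of the moments, amplitudes included. For infinite mean, the rigorous work concerns typical fluctuations [10,11], which do not determine the mean square displacement. The exponents of [5] remain in use [12], but we know of no proof of them for $\alpha<1$ and no formula for the amplitudes.

In this paper we prove the scaling hypothesis of [3] pointwise in space and time, and we identify the scaling function. We replace the lower bound of [3] and the estimates of [4] by asymptotic equalities. Finally, we extend the moment asymptotics of [9] to infinite mean spacing.

Several ideas are borrowed. The picture of a walker bouncing in one long void comes from [7,9]. Time-changed Brownian motions as limits of walks go back to Stone [13], and were used for the random model in [10], following [14]. The Ray-Knight theorem was applied to the related trap model in [15]. Our main technical addition is a bound on first-passage times that holds at all complex frequencies.

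Section II defines the model and states that bound. Sections III and IV treat local and average behavior, and Sec. V treats random spacings. Section VI concludes, and the Appendix contains the technical proofs.

## II. A random walker among scatterers

### A. Cantor graphs as sequences of gaps

We call the bidirectional sites *scatterers*. Their positions are $\omega_j$, $j\in\mathbb Z$, with $\omega_0=0$, and gap $j$ has length $L_j=\omega_{j+1}-\omega_j$. The walker has unit speed. Initially, and at every scatterer, it takes either direction with probability $1/2$. The labels of the visited scatterers therefore form a simple random walk, independent of the gaps.

Write $a=n_r\ge2$ and $b=n_u\ge2$ for the two integers of [3]. The Cantor graph is

$$
L_j=\begin{cases} b^k, & j=2a^km,\ \ k\ge0,\ \ a\nmid m,\\ 1, & j \text{ odd, or } j=0.\end{cases}\tag{1}
$$

Scatterers $1,\dots,2a^G$ form generation $G$. The negative half is the mirror image produced by periodic boundary conditions. We set

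$$
\alpha=\frac{\ln a}{\ln b},\qquad \kappa=\frac{a-1}{2a},\qquad \mu=\frac{2a-b-1}{2(a-b)}\quad(\alpha>1).\tag{2}
$$

For $k\ge1$, a fraction $\kappa a^{-k}$ of the gaps has length $b^k$. Slim graphs have $\alpha<1$. Fat graphs have $\alpha>1$ and mean gap $\mu$.

Throughout, $x$ is the displacement at time $t$. The symbol $\simeq$ means that a ratio tends to one, and $\asymp$ that it stays between positive constants. Constants $c,C>0$ may change from line to line. The absolute moments of a standard Gaussian are $m_p=2^{p/2}\Gamma(\frac{p+1}2)/\sqrt\pi$.

### B. Length scales and first-passage times

Let

$$
\Lambda(n)=\begin{cases}n^{1/\alpha},&\alpha<1,\\ \kappa n\log_a(a+n),&\alpha=1,\\ \mu n,&\alpha>1.\end{cases}\tag{3}
$$

Any $m$ consecutive gaps satisfy

$$
\sum L_j\ge c\Lambda(m),\qquad \sum L_j-\max L_j\le C\Lambda(m).\tag{4}
$$

Indeed, they include $\kappa ma^{-k}+O(1)$ gaps of length $b^k$, and at most one of their labels is divisible by $2a^k$ once $2a^k\ge m$. Summing over the smaller $k$ gives (4). Around the origin, also $\omega_m-\omega_{-m}\le C\Lambda(m)$.

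Define $n(t)$ by $n\Lambda(n)=t$, and put $\ell(t)=t/n(t)$. For $\alpha<1$, $\ell=t^{1/(1+\alpha)}$. For $\alpha\ge1$, $\ell\simeq\sqrt{\mu_tt}$, where

$$
\mu_t=\mu\quad(\alpha>1),\qquad \mu_t=\frac{a-1}{4a}\log_at\quad(\alpha=1).\tag{5}
$$

Start the walker at scatterer $i$. Let $P_{ij}(t)$ be the probability of being at scatterer $j$ at time $t$, and $\tau_j$ the first arrival time there. Put

$$
\hat P_{ij}(s)=\sum_te^{-st}P_{ij}(t),\qquad \varphi_{ij}(s)=\langle e^{-s\tau_j}\rangle_i,\qquad n_s=n(1/|s|).
$$

In Appendix 1 we prove that, for all $i,j$, $0<\operatorname{Re}s\le1$ and $|\operatorname{Im}s|\le\pi/2$,

$$
|\varphi_{ij}(s)|\le Ce^{-c|i-j|/n_s},\qquad |\hat P_{ij}(s)|\le Cn_se^{-c|i-j|/n_s}.\tag{6}
$$

Markov's inequality with $s=1/t$ gives

$$
\mathrm{Prob}_i(\tau_j\le t)\le Ce^{-c|i-j|/n(t)}.\tag{7}
$$

## III. Local behavior on Cantor graphs

### A. The scaling function

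For $\alpha<1$, continue the hierarchy (1) to arbitrarily small scales. Let $M$ be the measure with mass $b^k$ at each point $2a^km$, where $k,m\in\mathbb Z$ and $a\nmid m$. It is locally finite because $b>a$. Let $Y$ be the odd function with $Y(x)=\inf\{y\ge0:M([0,y])\ge x\}$ for $x\ge0$. This is a continuous Cantor staircase. For $\alpha\ge1$, let $M$ be Lebesgue measure and $Y(x)=x$.

The diffusion with generator $\frac12\frac{d}{dM}\frac{d}{dy}$, started at $0$, has a continuous positive density $q_t(y)$ with respect to $M$ [16]. Its Laplace transform $\hat q_z$ is the bounded solution of

$$
\hat q_z''=2z\,\hat q_zM-2\delta_0 .\tag{8}
$$

Define

$$
\varrho(x,t)=\begin{cases}q_t(Y(x)),&\alpha<1,\\ (2\pi\mu_tt)^{-1/2}e^{-x^2/2\mu_tt},&\alpha\ge1.\end{cases}
$$

Our first result concerns the probability $P(x,t)$ of a displacement $x$. *For every fixed starting site and every $p>0$,*

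$$
\sup_{x\equiv t\ (\mathrm{mod}\ 2)}\ell(t)\,\big|P(x,t)-2\varrho(x,t)\big|\to0,\qquad \langle|x|^p\rangle\simeq\int|x|^p\varrho(x,t)\,dx .\tag{9}
$$

On slim graphs, dilation by $a$ multiplies $M$ by $b$, so $\varrho(bx,abt)=\varrho(x,t)/b$. This is the generalized scaling form assumed in [3]. In particular,

$$
P(0,t)\simeq\Pi(\log_{ab}t)\,t^{-\frac1{1+\alpha}},\qquad \langle|x|^p\rangle\simeq\Pi_p(\log_{ab}t)\,t^{\frac p{1+\alpha}},\tag{10}
$$

where return times are even. The functions $\Pi$ and $\Pi_p$ are positive, continuous and of period one, and they do not depend on the starting site. For $\alpha\ge1$,

$$
P(0,t)\simeq\sqrt{2/(\pi\mu_tt)},\qquad\langle|x|^p\rangle\simeq m_p(\mu_tt)^{p/2}.\tag{11}
$$

At the transition $a=b$ this gives $\langle x^2\rangle\simeq\frac{a-1}{4a}\,t\log_at$.

### B. Proof of the scaling form

A walker started inside a gap reaches one of its ends after a fixed delay, so we may start from a fixed scatterer $i$.

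Take $T=t$ if $\alpha\ge1$. If $\alpha<1$, take $T=(ab)^G$ with $1\le t/T<ab$. In this subsection $n=n(T)$ and $\ell=\ell(T)$. Counting the gaps of each length shows that

$$
M_T=\sum_j\frac{L_j}{\ell}\,\delta_{j/n}\to M\tag{12}
$$

vaguely. For $\alpha<1$ the gaps with even $j\ne0$ give exactly the atoms of $M$ with $k\ge-G$, and the others have vanishing total mass on bounded sets. For $\alpha\ge1$ one has $\omega_j\simeq\Lambda(j)$.

Appendix 2 deduces from (12) that $\hat P_{ij}(z/T)/n\to\hat q_z(y)$ for real $z>0$ whenever $j/n\to y$. By (6) these analytic functions are locally bounded in $\operatorname{Re}z>0$. Vitali's theorem extends the convergence, with derivatives, to that half plane.

The matrix $\hat P$ equals $(1-U)^{-1}$, where $U_{k,k+1}=U_{k+1,k}=e^{-sL_k}/2$. Hence

$$
\partial_s\hat P_{ij}=-\frac12\sum_kL_ke^{-sL_k}\big(\hat P_{ik}\hat P_{k+1,j}+\hat P_{i,k+1}\hat P_{kj}\big).
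$$

For fixed $i$ we have $\sum_kL_ke^{-c|k-i|/n_s}\le C\Lambda(n_s)$. Using (6) and $n_s\Lambda(n_s)=1/|s|$,

$$
|\partial_s\hat P_{ij}(s)|\le C\,\frac{n_s}{|s|}\,e^{-c|j|/n_s}.\tag{13}
$$

Only times of one parity contribute to $\hat P_{ij}$. For such times, Fourier inversion gives

$$
\frac tn P_{ij}(t)=-\frac1\pi\int_{-\pi T/2}^{\pi T/2}e^{zt/T}\,\partial_z\frac{\hat P_{ij}(z/T)}n\,d\theta,\qquad z=1+\mathrm i\theta.\tag{14}
$$

Since $n(t)$ is regularly varying with positive index, $n_{z/T}\le Cn|z|^{-\delta}$ for some $\delta>0$. By (13) the integrand is at most $C|z|^{-1-\delta}e^{-c|j|/n}$, which is integrable. Dominated convergence and the inversion formula for $\hat q_z$ then yield

$$
\ell P_{ij}(t)\to2q_u(y)\quad\text{if } t/T\to u>0,\ j/n\to y,\tag{15}
$$

and the same estimate gives

$$
P_{ij}(t)\le C\ell(t)^{-1}e^{-c|j|/n(t)}.\tag{16}
$$

The site $\omega_j+d$, with $0<d<L_j$, is occupied with probability

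$$
\tfrac12\big[P_{ij}(t-d)+P_{i,j+1}(t-L_j+d)\big].
$$

Fix a large $A$. For $|j|\le An$ we have $L_j=O(\ell)=o(t)$, so (15) applies to both terms, and (12) gives $j/n-Y(x/\ell)\to0$.

For $|j|>An$, the right side of (16), with new constants, also bounds $P_{ij}(t')$ for all $t'\le t$. This holds because $\ell(t)/\ell(t')$ grows at most as a power of $n(t)/n(t')$. The limit $q$ inherits the exponential decay, which proves the first part of (9). The second part follows by dominated convergence, since $|x|\le C\Lambda(|j|+1)$.

### C. Persistence of the oscillations

*On every slim graph the amplitude $\Pi$ is not constant.*

Let $\psi_z$ be the bounded solution of

$$
\psi_z''=2z\,\psi_zM\quad(y>0),\qquad\psi_z(0)=1.\tag{17}
$$

By symmetry and (8), $\hat q_z(0)=-1/\psi_z'(0)$. Krein's uniqueness theorem states that this function of $z$ determines the measure $M$ on the half line [17].

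If $\Pi$ were constant, $\hat q_z(0)$ would be a multiple of $z^{-\alpha/(1+\alpha)}$. By scale invariance, the measure $cy^{1/\alpha-1}dy$ gives the same function for a suitable $c$. This is impossible, because $M$ is purely atomic.

## IV. Average behavior on Cantor graphs

### A. Asymptotic moments

We choose the starting point uniformly in generation $G$ and let $G\to\infty$ at fixed $t$. We write $\langle\cdot\rangle_{\rm sc}$ when the choice is among scatterers, and $\langle\cdot\rangle_{\rm all}$ when it is among all sites.

A particle bouncing in a gap of length $L$ follows the triangular wave $\Delta_L(u)=\operatorname{dist}(u,2L\mathbb Z)$. For $p>\alpha$ let

$$
F_p(u)=\kappa\sum_{k\in\mathbb Z}a^{-k}\Delta_{b^k}(u)^p,
$$

$$
J_p(t)=\begin{cases}\displaystyle 2\int_0^tF_p(t-u)\,d\mathcal N(u),&\alpha<1,\\[2mm] \displaystyle\sqrt{\frac2{\pi\mu_t}}\int_0^tF_p(t-u)\frac{du}{\sqrt u},&\alpha\ge1.\end{cases}\tag{18}
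$$

Here $\mathcal N(u)$ is the probability that the diffusion of Sec. III reaches $0$ from $y$ within time $u$, integrated over $y>0$. Since $F_p(bu)=b^{p-\alpha}F_p(u)$ and $\mathcal N(abu)=a\mathcal N(u)$, we have $J_p\asymp n(t)\,t^{p-\alpha}$.

For $\alpha>1$ and $p>\alpha-1$ let

$$
H_p(t)=\frac\kappa\mu\sum_{k\in\mathbb Z}a^{-k}\Delta_{b^k}(t)^p\Big[b^k-\frac p{p+1}\Delta_{b^k}(t)\Big].\tag{19}
$$

It obeys $H_p(bt)=b^{p+1-\alpha}H_p(t)$, so $H_p\asymp t^{p+1-\alpha}$. Outside the stated ranges of $p$ we set $J_p=0$ and $H_p=0$.

Our second result is that

$$
\langle|x|^p\rangle_{\rm sc}\simeq\begin{cases}J_p(t),&\alpha\le1,\ p>\alpha,\\ m_p(\mu t)^{p/2}+J_p(t),&\alpha>1,\ p>0,\end{cases}\tag{20}
$$

$$
\langle|x|^p\rangle_{\rm all}\simeq\begin{cases}t^p,&\alpha\le1,\ p>0,\\ m_p(\mu t)^{p/2}+H_p(t),&\alpha>1,\ p>0.\end{cases}\tag{21}
$$

For $p<\alpha\le1$, Appendix 3 shows that $\langle|x|^p\rangle_{\rm sc}\asymp\ell(t)^p$.

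For $p=2$, Eq. (21) shows that the lower bound $t^{3-\alpha}$ of [3] has the right order for $1<\alpha\le2$. Equation (20) proves the exponents predicted in [4]. It also reveals a logarithm at $\alpha=1$, where $\langle x^2\rangle_{\rm sc}\asymp t^{3/2}/\sqrt{\ln t}$.

### B. Average over scatterers

From now on $n=n(t)$ and $\ell=\ell(t)$. Seen from a random scatterer, the gaps form a stationary, reflection-invariant sequence with $\mathrm{Prob}(L>w)\asymp w^{-\alpha}$. We write $\mathbb E$ for the average over this sequence. Equations (4) and (7) hold for each realization. Moreover, if $L_0=b^k$ with $k\ge1$, the gaps with $0<|j|<2a^k$ are those of (1).

Take $p>\alpha$ and $\varepsilon>0$. Call a gap *long* if it exceeds $\varepsilon t$, and let $\mathcal E$ be the event that a long gap is entered before time $t$.

*Paths that enter a long gap.* We split $\mathcal E$ according to the first long gap entered, and shift that gap to label $0$. Stationarity and reflection give

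$$
\langle|x|^p;\mathcal E\rangle_{\rm sc}=2\,\mathbb E\Big[\mathbf 1_{L_0>\varepsilon t}\sum_{j\ge1}\langle|x|^p;\mathcal E_0\rangle_j\Big],\tag{22}
$$

where $\mathcal E_0$ is the part of $\mathcal E$ on which gap $0$ comes first. By (7), the terms with $j>An$ contribute at most $Ce^{-cA}nt^p(\varepsilon t)^{-\alpha}$.

Let $j\le An$. By (7) the walker explores $O(n)$ scatterers, in probability. Since $n=o(t^\alpha)$, we may replace all gaps other than $L_0$ by those of (1). None of the explored ones is long, and the initial distance to gap $0$ is $O(\ell)=o(t)$.

After time $\tau_1$ the walker alternates between sojourns outside gap $0$ and crossings of it. Successive crossings have opposite directions. At most $1+1/\varepsilon$ sojourns begin before $t$. Each is finite by recurrence, and its law depends on neither $t$ nor $L_0$. Their total duration is therefore $o(t)$ in probability. It follows that

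$$
|x|\,\mathbf 1_{\mathcal E_0}=\Delta_{L_0}(t-\tau_1)\,\mathbf 1_{\tau_1\le t}+o(t)
$$

in probability, uniformly in $j\le An$ and $L_0>\varepsilon t$. As $|x|\le t$, we may insert this in (22). Letting $A\to\infty$ after $t\to\infty$,

$$
\langle|x|^p;\mathcal E\rangle_{\rm sc}=2\int_0^t\mathbb E\big[\Delta_L(t-u)^p;L>\varepsilon t\big]\,dN(u)+o(nt^{p-\alpha}),\tag{23}
$$

where $N(u)=\sum_{j\ge1}\mathrm{Prob}_j(\tau_1\le u)$ is computed on the graph (1). Since $\Delta_L\le L$ and $N(t)\le Cn$, replacing the expectation by $F_p(t-u)$ costs at most $C\varepsilon^{p-\alpha}nt^{p-\alpha}$.

With $T$ as in Sec. III B, Appendix 2 and (6) give

$$
\frac1{n(T)}\int e^{-zu/T}dN(u)=\frac1{n(T)}\sum_{j\ge1}\varphi_{j1}(z/T)\to\int_0^\infty\psi_z(y)\,dy.\tag{24}
$$

The limit is the Laplace transform of $d\mathcal N$ for $\alpha<1$. For $\alpha\ge1$ it equals $(2z)^{-1/2}$, the transform of $d\sqrt{2u/\pi}$. By the continuity theorem [18], the rescaled measures $dN$ converge vaguely. The functions $T^{\alpha-p}F_p(Tu)$ vanish at $0$ and are equicontinuous on bounded sets. Thus (23) equals $J_p(t)[1+o(1)+O(\varepsilon^{p-\alpha})]$.

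*The remaining paths.* Let $R$ be the largest $|j|$ reached, and $W$ the longest gap entered, by time $t$. By (4),

$$
|x|\le Q+\min(W,t),\qquad Q=C\Lambda(R+1).\tag{25}
$$

By (7), every moment of $Q/\ell$ is bounded. A union bound with (7) gives

$$
\mathrm{Prob}(W>w)\le Cnw^{-\alpha},\qquad\langle W^p;W\le\varepsilon t\rangle_{\rm sc}\le C\varepsilon^{p-\alpha}nt^{p-\alpha}.\tag{26}
$$

For $\alpha\le1$ we have $\ell^p=o(nt^{p-\alpha})$, so letting $\varepsilon\to0$ proves (20).

For $\alpha>1$ we also need the central limit theorem, as in [8]. The time of the $m$th collision is a sum of $m$ flights, each distributed as $L$. Gaps truncated at $b^k$ are periodic, so the truncated sum obeys the law of large numbers for a walk on a finite ring. The remainder has mean at most $m\,\mathbb E[L;L>b^k]$.

Hence the collision time divided by $m$ tends to $\mu$ in probability, and so does $\omega_m/m$. Both sequences are monotone, so Donsker's theorem for the labels shows that $x/\sqrt{\mu t}$ is asymptotically standard Gaussian.

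Since $\mathrm{Prob}(\mathcal E)\to0$, this limit controls the region $|x|\le A\sqrt t$. Outside it, for $A\ge2$, Eq. (25) gives

$$
|x|^p\,\mathbf 1_{|x|>A\sqrt t}\le2^p\Big[Q^p\,\mathbf 1_{Q>A\sqrt t/2}+\min(W,t)^p\,\mathbf 1_{W>\sqrt t}\Big].\tag{27}
$$

The mean of the first term is a vanishing fraction of $t^{p/2}$ as $A\to\infty$. Off $\mathcal E$, the second is bounded by (26). This proves (20) for $p>\alpha$. In particular the moment of order $2\alpha-1$ of $x/\sqrt t$ is bounded, and uniform integrability covers $p\le\alpha$.

### C. Average over all sites

For $\alpha\le1$, the fraction of sites within distance $t$ of a scatterer vanishes as $G\to\infty$, by (4). Then $|x|=t$, as found in [3] for $\alpha<1$.

For $\alpha>1$, give label $0$ to the initial gap. The gap sequence has the previous law weighted by $L_0/\mu$, and the starting point is uniform in gap $0$. The weight preserves convergence in probability, so the central limit theorem still holds. Take $p>\alpha-1$.

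If $L_0=L>\varepsilon t$, the argument on sojourns gives $x=\Delta_L(u+t)-\Delta_L(u)+o(t)$, with $u$ uniform in $[0,2L]$. Put $r=\Delta_L(t)$. The modulus of this difference equals $r$ with probability $1-r/L$, and is otherwise uniform in $[0,r]$. Its $p$th moment is

$$
r^p\Big[1-\frac{p\,r}{(p+1)L}\Big].
$$

Summing with the weights $\kappa a^{-k}b^k/\mu$ gives $H_p(t)[1+o(1)+O(\varepsilon^{p+1-\alpha})]$.

If $L_0\le\varepsilon t$ we use (27), with $W$ including the initial gap. By (7), stationarity and (4),

$$
\mathrm{Prob}\big(W>\max(w,L_0)\big)\le C\,\mathbb E\Big[\mathbf 1_{L_0>w}\sum_je^{-c|j|/n}L_j\mathbf 1_{L_j<L_0}\Big]\le C\sqrt t\,w^{-\alpha}.
$$

Also $\mathrm{Prob}(L_0>w)\le Cw^{1-\alpha}$ under the weighted law. Hence $\mathrm{Prob}(W>w)\le Cw^{1-\alpha}$ for $w\ge\sqrt t$. The last term of (27) therefore contributes at most

$$
C(\varepsilon t)^{p+1-\alpha}+Ct^{p+1/2}(\varepsilon t)^{-\alpha}.
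$$

Letting $t\to\infty$ and then $\varepsilon\to0$ proves (21). Smaller $p$ follow by uniform integrability from $p=2\alpha-2$.

### D. Oscillations and echoes

For $1<\alpha\le2$, the periodic function $t^{\alpha-3}H_2(t)$ of $\log_bt$ has explicit Fourier coefficients. We use

$$
\chi(u)\equiv\Delta_1(u)^2-\tfrac23\Delta_1(u)^3=16\sum_{m=1,3,\dots}\frac{1-\cos\pi mu}{(\pi m)^4}.
$$

By (19), the $l$th coefficient is $\kappa/(\mu\ln b)$ times

$$
\int_0^\infty\frac{\chi(u)}{u^{z+1}}\,du=-16\pi^{z-4}(1-2^{z-4})\,\zeta(4-z)\,\Gamma(-z)\cos\frac{\pi z}2,\tag{28}
$$

at $z=3-\alpha+2\pi\mathrm il/\ln b$. Since $\operatorname{Re}(4-z)>1$, no factor vanishes for $l\neq0$. The oscillations therefore never die out. At the threshold $a=b^2$, the ratio $\langle x^2\rangle_{\rm all}/t$ is bounded but has no limit, so no diffusion constant exists there.

Bouncing also affects the average return probability $\bar P(t)$. A walker started inside a gap of length $L$ and reflected twice is back at time $2L$. Hence, on fat graphs,

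$$
\bar P(t)\ge\frac{\kappa\,(b^k-1)}{4\mu\,a^k}\ge c\,t^{1-\alpha}\qquad\text{at }t=2b^k,\ k\ge1.\tag{29}
$$

For $1<\alpha<3/2$ these echoes are much larger than $t^{-1/2}$. In that range the value $\bar d_s=1$ of [3] cannot describe $\bar P(t)$ pointwise in time.

## V. Random spacings with infinite mean

Let the gaps now be independent, positive and identically distributed, with $\mathrm{Prob}(L>w)\simeq w^{-\alpha}$ and $0<\alpha<1$. The prefactor only fixes the unit of length. The walker starts at a scatterer, and we average over paths and samples. Put $\nu=1/(1+\alpha)$.

Our third result is that $\langle|x|^p\rangle\asymp t^{p\nu}$ for $0<p<\alpha$, while for $p>\alpha$

$$
\langle|x|^p\rangle\simeq\mathcal A_p\,t^{\,p-\alpha^2/(1+\alpha)},\tag{30}
$$

$$
\mathcal A_p=\Big[\frac2{\Gamma(1-\alpha)}\Big]^\nu\,\frac{\nu^{2-2\nu}\,\Gamma(\nu)\Gamma(2\nu)^2}{\Gamma(3\nu)}\;\frac{\Gamma(p+1-\alpha)}{\Gamma(p+2-\alpha-\nu)}\;B_p .\tag{31}
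$$

Here $B_p=\alpha\int_0^\infty u^{\alpha-p-1}\Delta_1(u)^p\,du$. The exponents are those conjectured in [5]. For $p=2$ we integrate twice by parts up to a large even integer, using $(\Delta_1^2)''=2-4\sum_{m\text{ odd}}\delta_m$, and find

$$
B_2=\frac{4\alpha\,(2^{\alpha-1}-1)\,\zeta(1-\alpha)}{(1-\alpha)(2-\alpha)}.\tag{32}
$$

*Reduction to $N(t)$.* Appendix 1 shows that (7) holds after averaging over samples, even if one gap has a prescribed length. Whether a gap is entered before $t$ does not depend on its own length. For any $f\ge0$, therefore,

$$
\Big\langle\sum_{j\ \rm entered}f(L_j)\Big\rangle\le Cn\,\mathbb Ef(L).\tag{33}
$$

With $p'=\min(p,1)>\alpha$ we have $|x|^p\le t^{p-p'}\sum_{\rm entered}L_j^{p'}$. Paths that enter no long gap thus contribute at most $C\varepsilon^{p'-\alpha}nt^{p-\alpha}$.

The derivation of (23) carries over, with $N$ averaged over samples. Indeed, conditioning on $L_0$ does not affect the other gaps. Any $O(n)$ of them have total length $O(\ell)$ in probability, so none is long with probability tending to one. The tail assumption gives $\mathbb E\Delta_L(u)^p\simeq B_pu^{p-\alpha}$. Letting $\varepsilon\to0$,

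$$
\langle|x|^p\rangle=2B_p\int_0^t(t-u)^{p-\alpha}dN(u)+o(nt^{p-\alpha}).\tag{34}
$$

*Calculation of $N(t)$.* The measures $M_T$ of (12) now converge in law to a stable random measure $M$, with

$$
\mathbb E\,e^{-\int f\,dM}=e^{-\Gamma(1-\alpha)\int f^\alpha dy}.
$$

By Skorokhod's representation we may assume almost sure convergence. Appendix 2 and the averaged bound on $\varphi_{j1}$ then give (24), with $\psi_z$ replaced by $\mathbb E\psi_z$.

Let $Z$ be the local time profile of a Brownian motion run from $y$ until it hits $0$. Then $\psi_z(y)=\langle e^{-z\int Z\,dM}\rangle$ [16]. The limit in (24) becomes

$$
I=\int_0^\infty dy\,\big\langle e^{-\lambda\int Z^\alpha}\big\rangle,\qquad\lambda=\Gamma(1-\alpha)z^\alpha .
$$

By the Ray-Knight theorem [19], $Z$ is a Markov process in the space variable, started at $0$. Its generator is $2w\partial_w^2+2\partial_w$ on $[0,y]$, and $2w\partial_w^2$ beyond $y$, with absorption at $0$. The Markov property at $y$ and the Feynman-Kac formula give $I=\int_0^\infty g(w)\Phi(w)\,dw$. Here $g$ and $\Phi$ are the decaying solutions of

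$$
2(wg')'=\lambda w^\alpha g,\quad \lim_{w\to0}2wg'=-1;\qquad 2w\Phi''=\lambda w^\alpha\Phi,\quad\Phi(0)=1.
$$

With $\xi=\nu\sqrt{2\lambda}\,w^{1/(2\nu)}$ these are modified Bessel functions:

$$
g=\nu K_0(\xi),\qquad\Phi=\frac2{\Gamma(\nu)}\Big(\frac\xi2\Big)^\nu K_\nu(\xi).
$$

Using $\int_0^\infty\xi^{3\nu-1}K_0K_\nu\,d\xi=2^{3\nu-3}\Gamma(\nu)^2\Gamma(2\nu)^2/\Gamma(3\nu)$ [20], we obtain

$$
I=\frac12\Big(\frac2\lambda\Big)^\nu\,\frac{\nu^{2-2\nu}\,\Gamma(\nu)\Gamma(2\nu)^2}{\Gamma(3\nu)}.\tag{35}
$$

Since $N$ is monotone, Karamata's Tauberian theorem [18] gives $N(t)\simeq I|_{z=1}\,t^{1-\nu}/\Gamma(2-\nu)$. Equation (34) then reduces to a beta integral, which yields (30) and (31).

Two limits check the constants. As $\alpha\to0$, $\mathcal A_2\to1$, the ballistic value. Setting $\nu=1/2$ and $\lambda=z$ in (35) gives the Brownian value $(2z)^{-1/2}$.

## VI. Conclusions

The scaling form proposed for Cantor graphs holds uniformly in space, with no coarse graining in time. On slim graphs the scaling function is a heat kernel composed with a Cantor staircase. High average moments are set by a walker bouncing in one void whose length is comparable to $t$. This mechanism fixes their amplitudes both on Cantor graphs and in the Lévy-Lorentz gas with infinite mean spacing.

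Some points remain open. For walks started at a random scatterer with $\alpha\le1$, we found only the order of the moments with $p<\alpha$ and did not treat $p=\alpha$. The amplitudes on slim graphs are expressed through the limiting diffusion, and we have no closed form for them. Our proofs use the ordering of scatterers on a line, so higher-dimensional samples will need other methods.

## Appendix

### 1. The first-passage bound

Take a block of scatterers $m-h,\dots,m+h$, with $h$ even. Let $D$ be its length and $D'$ the length of its $h$ central gaps. We claim that, for $\operatorname{Re}s>0$,

$$
8|s|hD^2\le D'\quad\Longrightarrow\quad|\varphi_{m,m\pm h}(s)|\le\big[1+(|s|hD'/8)^2\big]^{-1/2}.\tag{A1}
$$

Start at $m$. Let $\sigma$ be the time of the first return to $m$ or arrival at $m\pm h$. Let $\mathcal R$ be the event of a return, which has probability $1-1/h$. Summing the geometric series of returns gives

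$$
|\varphi_{m,m\pm h}|\le\frac{1/h}{|1-\langle e^{-s\sigma};\mathcal R\rangle|}=\frac1{|1+h\eta|},\qquad\eta=\langle1-e^{-s\sigma};\mathcal R\rangle .
$$

Since $\operatorname{Re}\eta\ge0$, it suffices to show $|\eta|\ge|s|D'/8$.

Consider a gap separated from $m$ by $d$ other gaps. By the gambler's ruin formulas, its mean number of crossings, counted on $\mathcal R$, is $(1-\frac dh)(1-\frac{d+1}h)$. Hence $\langle\sigma;\mathcal R\rangle\ge D'/4$.

Without the restriction to $\mathcal R$, each gap is crossed at most once on average, so $\langle\sigma\rangle\le D$. From any other scatterer of the block, each gap is crossed at most $h/2$ times on average before $m$ or $m\pm h$ is reached. The mean remaining time is thus at most $hD/2$. Expanding $\sigma^2$ over flights gives $\langle\sigma^2\rangle\le D(D+hD)\le2hD^2$.

Since $|1-e^{-z}-z|\le|z|^2/2$ for $\operatorname{Re}z\ge0$, we obtain $|\eta|\ge|s|D'/4-|s|^2hD^2$. This proves (A1).

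*Cantor graphs.* Take $h=2\lfloor\epsilon n_s\rfloor$ with a small fixed $\epsilon$, and suppose $\epsilon n_s\ge1$. By (4), every block has $D'\ge c\Lambda(h)$, and one of any two adjacent blocks has $D\le C\Lambda(h)$. The number $|s|h\Lambda(h)$ lies between a positive constant and $2\epsilon$. For that block, (A1) therefore gives a factor $\rho<1$ independent of $s$.

Now $|\varphi|\le1$, and $\varphi_{ik}=\varphi_{ij}\varphi_{jk}$ whenever $j$ lies between $i$ and $k$. Hence $|\varphi_{ij}|\le\rho^{\lfloor|i-j|/4h\rfloor}$.

If $\epsilon n_s<1$, then $|s|$ is bounded below, and $e^{-2s}$ stays away from $1$ in the strip considered. At least every second gap has $L_m=1$. Summing over the loops $m\to m+1\to m$ gives $|\varphi_{m,m+2}|\le3/|4-e^{-2s}|\le\rho<1$, and likewise to the left. This completes the first bound in (6).

For the second, choose $h'\asymp n_s$ so that $|\varphi_{j\pm h',j}|\le1/2$. The mean number of visits to $j$ before reaching $j\pm h'$ is $h'$. Therefore $|\hat P_{jj}|\le h'+|\hat P_{jj}|/2$, and $\hat P_{ij}=\varphi_{ij}\hat P_{jj}$ gives the claim.

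*Independent gaps.* By the stable limit theorem there are $c,C$ such that a large block has $D'\ge c\Lambda(h)$ and $D\le C\Lambda(h)$ with probability at least $1/2$. Different blocks are independent. For small real $s$, the same choice of $h$ gives

$$
\mathbb E\varphi_{ij}(s)\le\Big(\frac{1+\rho}2\Big)^{\lfloor|i-j|/2h\rfloor}.
$$

Prescribing one gap removes at most one factor.

### 2. The continuum limit

Assume (12), with $n=n(T)$ and $\ell=\ell(T)$. For real $z>0$ put $c_j=e^{-zL_j/T}$ and $v_j=\hat P_{ij}(z/T)$. The identity $(1-U)\hat P=1$ reads

$$
c_j(v_{j+1}-v_j)-c_{j-1}(v_j-v_{j-1})=(2-c_j-c_{j-1})v_j-2\delta_{ij}.\tag{A2}
$$

Interpolate linearly the values $v_j/n$ at the points $j/n$. The resulting function is bounded by (6), and its slopes are $v_{j+1}-v_j$.

On bounded intervals, $c_j\to1$ and $n(1-c_j)\simeq zL_j/\ell$ uniformly. By (A2), the fluxes $c_j(v_{j+1}-v_j)$ have bounded total variation there. A bounded function has a bounded slope somewhere in each unit interval, so all slopes are locally bounded.

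The Arzelà-Ascoli theorem gives locally uniform limits along subsequences. Summing (A2) against a test function shows that each limit solves (8).

The difference $f$ of two bounded solutions satisfies $(f^2)''=2f'^2+4zf^2M\ge0$. A bounded convex function on the line is constant, which forces $f=0$. The limit is therefore $\hat q_z$.

The values $\varphi_{j1}(z/T)\in[0,1]$ satisfy the homogeneous form of (A2) for $j\ge2$, with $\varphi_{11}=1$. The same compactness argument gives $\varphi_{j1}(z/T)\to\psi_z(y)$ when $j/n\to y$. Uniqueness holds here because $f^2$ is convex and bounded on the half line and vanishes at $0$.

### 3. Low moments

Let $p<\alpha\le1$. On Cantor graphs, the upper bound $C\ell^p$ follows from (25), (26) and $n\le C\ell^\alpha$. For independent gaps, (33) with $f(L)=\min(L,w)$ gives $\mathrm{Prob}(|x|\ge w)\le Cnw^{-\alpha}$, and hence the same bound.

For the lower bound take $m=\lfloor\delta n\rfloor$. In both ensembles, with probability at least $3/4$,

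$$
\omega_{2m}-\omega_{-2m}\le C\Lambda(m)\quad\text{and}\quad|\omega_{\pm m}|\ge c\Lambda(m),
$$

with constants independent of $\delta$. On this event the mean time to reach $\pm2m$ is at most $2mC\Lambda(m)$, which is below $t/2$ for small $\delta$. So with probability at least $3/8$, the event holds and $\pm2m$ is reached by time $t$.

From there the walker reaches $\pm\lceil An\rceil$ before $\pm m$ with probability at least $\delta/2A$, independently of the gaps. By (7), the probability that it then returns to $\pm m$ within a further time $t$ is at most $Ce^{-cA}$. Therefore

$$
\mathrm{Prob}\big(|x|\ge c\Lambda(m)\big)\ge\frac{3\delta}{16A}-Ce^{-cA}.
$$

The right side is positive for a large fixed $A$. Since $\Lambda(m)\asymp\ell$, this gives $\langle|x|^p\rangle\ge c\ell^p$.

## References

[1] P. Barthelemy, J. Bertolotti and D. S. Wiersma, Nature **453**, 495 (2008).

[2] E. Barkai, V. Fleurov and J. Klafter, Phys. Rev. E **61**, 1164 (2000).

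[3] R. Burioni, L. Caniparoli, S. Lepri and A. Vezzani, Phys. Rev. E **81**, 011127 (2010); arXiv:0910.1461.

[4] A. Vezzani, R. Burioni, L. Caniparoli and S. Lepri, *Local and average behavior in inhomogeneous superdiffusive media*, arXiv:1005.3410.

[5] R. Burioni, L. Caniparoli and A. Vezzani, Phys. Rev. E **81**, 060101 (2010); arXiv:1003.2161.

[6] C. W. J. Beenakker, C. W. Groth and A. R. Akhmerov, Phys. Rev. B **79**, 024204 (2009).

[7] A. Vezzani, E. Barkai and R. Burioni, *The single big jump principle in physical modelling*, arXiv:1804.02932.

[8] A. Bianchi, G. Cristadoro, M. Lenci and M. Ligabò, *Random walks in a one-dimensional Lévy random environment*, arXiv:1411.0586.

[9] M. Zamparo, *Large fluctuations and transport properties of the Lévy-Lorentz gas*, arXiv:2010.09083.

[10] A. Bianchi, M. Lenci and F. Pène, *Continuous-time random walk between Lévy-spaced targets in the real line*, arXiv:1806.02278.

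[11] M. Lenci, *Discrete- and continuous-time random walks in 1D Lévy random medium*, arXiv:2112.08822.

[12] C. Giberti, A. Vezzani, R. Burioni and L. Rondoni, *Universality in anomalous diffusion: power laws and faster-decaying tails*, arXiv:2611.05258.

[13] C. Stone, Illinois J. Math. **7**, 638 (1963).

[14] H. Kesten and F. Spitzer, Z. Wahrsch. Verw. Gebiete **50**, 5 (1979).

[15] M. Cabezas, *Sub-Gaussian bound for the one-dimensional Bouchaud trap model*, arXiv:1105.0876.

[16] K. Itô and H. P. McKean, *Diffusion Processes and Their Sample Paths* (Springer, 1965), Chaps. 4 and 5.

[17] S. Kotani and S. Watanabe, *Krein's spectral theory of strings and generalized diffusion processes*, Lecture Notes in Math. **923**, 235 (Springer, 1982).

[18] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II (Wiley, 1971), Chap. XIII.

[19] D. Revuz and M. Yor, *Continuous Martingales and Brownian Motion* (Springer, 1999), Chap. XI.

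[20] I. S. Gradshteyn and I. M. Ryzhik, *Table of Integrals, Series, and Products*, formula 6.576.4.
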